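\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{indentfirst}

\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\lb}{\lambda}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\dt}{\delta}
\newcommand{\Dt}{\Delta}
\newcommand{\tht}{\theta}
\newcommand{\kp}{\kappa}
\newcommand{\sm}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\ul}{\underline{l}}
\newcommand{\ol}{\overline{l}}

\begin{document}

\title{A short proof of wave front propagation in narrow random channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Freidlin and Hu on KPP fronts
in a random channel with wings. The large deviation principles of the
original argument are replaced by two elementary inequalities. We
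also find the exact condition under which the wings are filled
without lagging behind the front.
\end{abstract}

\textit{Keywords}: KPP equation, spreading speed, Feynman--Kac
formula, random metric graph, hitting times.

\textit{2020 Mathematics Subject Classification Numbers}: 35K57,
35R02, 60J60, 60K37.

\section{Introduction}

Freidlin and Hu studied in \cite{FH2} a KPP equation in a thin channel
of random shape, which they had proposed in \cite{FH1} as a model of
molecular motors. As the thickness tends to zero, the problem reduces
to an equation on a random graph. Their main result, \cite[Theorem
6.1]{FH2}, says that the solution on the graph forms two fronts with
non-random speeds. This paper gives a new proof of that theorem. The
reduction to the graph is a separate result and is not needed here.

Results of this type go back to G\"artner and Freidlin \cite{GF},
\cite[Chapter 7]{F}. The proof in \cite{FH2} analyzes products of
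random matrices, obtains a large deviation principle for hitting
times, converts it into one for the position of the diffusion, and
then appeals to \cite{F}, \cite{NX1}, \cite{NX2} for the nonlinear
lower bound. A similar scheme is applied to random trees in
\cite{FHT}. For uniformly elliptic equations in Euclidean space there
are two other approaches. One uses generalized principal eigenvalues
and homogenization \cite{BN}; the other uses virtual linearity and a
subadditive ergodic theorem \cite{Z}, \cite{ZZ}. We need none of these
tools. Once the diffusion and the solution are given, the proof rests
on the strong Markov property, optional stopping and Birkhoff's
theorem.

Let us describe the model. The graph $\Gm$ consists of a line
$I_0=\R$, the main channel, and of segments $I_k$, $k\geq 1$, the
wings. The wing $I_k$ is attached to $I_0$ at its root $x_k$ and has a
free end $O_k$. We write points as $y=(x,k)$, where $x$ is the
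horizontal coordinate. On $I_k$ this coordinate runs from $x_k$ to
$x_k+r_k$, and $r_k$ may have either sign. The width of the channel at
$(x,k)$ is $l_k(x)$. It is smooth between the vertices and positive
except at the free ends.

\textbf{Assumption 1.} For some positive constants we have $\ul\leq
l_0\leq\ol$, and $|r_k|\leq A_1$, $l_k\leq A_1$ for $k\geq1$. The
distance between neighboring roots lies in
$[\underline{L},\overline{L}]$.

\textbf{Assumption 2.} The law $\Prob$ of the graph with its widths is
stationary and ergodic under the shifts along $I_0$.

The equation is
$$\dfrac{\partial u}{\partial t}=Au+f(u) \ , \quad u(0,(x,k))=g(x) \ ,
\eqno(1.1)$$
where $A$ acts on the edges as
$\frac{1}{2l_k}\frac{d}{dx}\left(l_k\frac{d}{dx}\right)$.

\textbf{Assumption 3.} The function $f$ is smooth on $[0,1]$,
$f(0)=f(1)=0$, and $0<f(u)\leq f'(0)u$ for $0<u<1$. The function $g$
is continuous and compactly supported, $0\leq g\leq 1$, and
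$g\not\equiv0$.

This is the setting of \cite{FH2}, with ergodicity in place of
exponential mixing. We have spelled out two conventions that are
implicit there. The bound $g\leq1$ is needed because $f$ is defined
only on $[0,1]$. Positivity of $f$ is needed because $u$ cannot cross
a zero of $f$ lying above $g$.

The theorem states that $u(t,(ct,k))$ tends to $1$ for $c$ between two
constants $c^*_-<0<c^*_+$, and to $0$ for $c$ outside
$[c^*_-,c^*_+]$. The index $k$ calls for a comment, since \cite{FH2}
treats the exit time from a wing as negligible. We prove the
convergence to $0$ uniformly in $k$, and the convergence to $1$ on the
main channel and on each fixed wing, with no further hypothesis. We
then show that the convergence to $1$ is uniform in $k$ if and only if
the explicit condition (5.2) holds. This condition is very weak, but
it does not follow from the assumptions of \cite{FH2}: a
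counterexample is given in Section 5. Thus Theorem 5.1 proves the
uniform version of the statement in every case in which it is true.

The idea of the lower bound is as follows. Cut $[0,x]$ into a fixed
number $N$ of blocks. If a block is crossed a little more slowly than
$c^*_+$, the reaction pays for the cost of the crossing (Lemma 3.4). A
truncated Feynman--Kac inequality (Lemma 4.1) then carries the bound
$u\geq m$ from block to block with no loss at all, provided that $m$
is as small as $e^{-\mathrm{const}\cdot x/N}$. The same inequality
raises $u$ from $m$ to nearly $1$ in a time of order $x/N$, which is
negligible for large $N$.

Several ingredients are classical. The speed formula and the upper
bound are those of \cite{GF} and \cite[Chapter 7]{F}. Stopping the
path when the solution reaches a given level is Freidlin's device
\cite{F}, also used in \cite{NX1}, \cite{NX2}. Iterating a truncated
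linear problem is in the spirit of Weinberger \cite{W}. Lemma 3.4 is
the Chebyshev estimate behind the G\"artner--Ellis lower bound
\cite[Section 2.3]{DZ}, needed here at a single point. To our
knowledge, the block argument that joins these ingredients and the
criterion for the wings are new.

Section 2 fixes the notation. Section 3 contains the estimates of
hitting times, and Section 4 the truncated inequality with its
consequences. The theorem is stated and proved in Section 5.

\section{Set up}

Fix the graph. The domain $D(A)$ consists of continuous functions $v$
for which $Av$ is continuous and the gluing conditions hold: at every
vertex, the sum of $l_k\,dv/dx$ over the adjacent edges vanishes, each
derivative being taken away from the vertex. The operator $A$
generates a Feller diffusion $Y_t=(X_t,k_t)$ on $\Gm$ (see \cite{FW}),
which reaches any point of $I_0$ from any starting point with positive
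probability. We write $\Prob^W_y$ and $\E^W_y$ for its law and
expectation.

Put $a=f'(0)$, $\beta(u)=f(u)/u$ and $\beta(0)=a$. Then $\beta$ is
continuous, $0\leq\beta\leq a$, and $\beta>0$ on $[0,1)$. As in
\cite{FH2}, the solution of (1.1) means the continuous function
$u:[0,\infty)\times\Gm\ra[0,1]$ that satisfies
$$u(t,y)=\E^W_y\left[g(X_t)\exp\left(\int_0^t
\beta(u(t-s,Y_s))ds\right)\right] \ . \eqno(2.1)$$
Its existence and uniqueness are standard \cite[Section 5.3]{F}.

We identify $x\in\R$ with $(x,0)$ and denote by $\pi(y)$ the point of
$I_0$ nearest to $y$. Let $T_z$ be the hitting time of $z\in I_0$. We
write $T^x_z$ for this time when $Y_0=x$, and set
$$\xi_\lb(x,z)=-\ln\E^W e^{-\lb T^x_z}\geq0 \ , \quad \lb>0 \ .$$
The graph has no cycles, so the strong Markov property gives
$$\xi_\lb(x,z)=\xi_\lb(x,p)+\xi_\lb(p,z) \quad \text{for $p$ between
$x$ and $z$.} \eqno(2.2)$$
For a wing $I_k$ we put
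$$\kp_k=\E^W_{O_k}e^{-T_{x_k}}\in(0,1] \ . \eqno(2.3)$$
A small $\kp_k$ means that the wing is hard to leave. A path from
$O_k$ to $x_k$ visits the whole wing, so $\E^W_ye^{-T_{x_k}}\geq\kp_k$
for all $y\in I_k$.

The assumptions are invariant under the reflection $x\mapsto -x$. We
therefore give the proofs for one direction only.

\section{Auxiliary results}

\textbf{Lemma 3.1.} \textit{There is a non-random constant $C$ such
that for $|x-z|=1$ and all $\lb>0$}
$$\ln\left(1+\lb\,\ul/\ol\,\right)\leq\xi_\lb(x,z)\leq C\sqrt{\lb} \ .$$

\textbf{Proof.} We may take $z=0$ and $x=1$. Consider
$w(y)=\E^W_ye^{-\lb T_0}$ on the set $\{\pi(y)>0\}$. By the strong
Markov property, $0<w(y)\leq w(x)$ whenever $\pi(y)\geq x$. For the
same reason $w$ is a constant multiple of $(\lb-A)^{-1}\varphi$, where
$\varphi\geq0$ is any nonzero continuous function with compact support
in the negative half of $I_0$. Hence $w$ satisfies $Aw=\lb w$ and the
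gluing conditions.

Let $\nu$ be the measure $l_k(x)dx$ on $\Gm$, and let
$\Gm[x,x']=\{x\leq\pi(y)\leq x'\}$. Assumption 1 gives
$\nu(\Gm[x,x'])\leq M(1+x'-x)$ with a non-random $M$. Put
$J(x)=-l_0(x)w'(x)\geq0$. When we integrate the equation over
$\Gm[x,x']$, the gluing conditions cancel the terms at the vertices.
Thus for $0<x<x'$, both different from the roots,
$$J(x)-J(x')=2\lb\int_{\Gm[x,x']}w\,d\nu \ . \eqno(3.1)$$

It follows that $J(x)\geq2\lb\,\ul\,(1-x)w(1)$ on $(0,1)$. Therefore
$$1-w(1)=\int_0^1\frac{J}{l_0}\,dx\geq\lb\,(\ul/\ol)\,w(1) \ ,$$
which is the lower bound.

For the upper bound let $h>0$. Since $J$ decreases, we have
$w(x)\geq\int_x^{x+h}J/l_0\geq hJ(x+h)/\ol$. Combining this with
(3.1), we get for almost every $x>0$
$$-\ul\,\frac{w'(x)}{w(x)}\leq\frac{J(x)}{w(x)}\leq\frac{\ol}{h}
+2\lb\,\nu(\Gm[x,x+h]) \ .$$
By Fubini's theorem,
$\int_0^1\nu(\Gm[x,x+h])dx\leq\min(h,1)M(2+h)\leq3Mh$. Integration
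over $(0,1)$ gives $\ul\,\xi_\lb(1,0)\leq\ol/h+6M\lb h$, and we take
$h=\lb^{-1/2}$. $\square$

\medskip

\textbf{Corollary 3.1.} \textit{For an integer $n\geq1$, $S>0$ and
$|x-z|\leq n$ we have}
$$\Prob^W(T^x_z>S)\leq\frac{2Cn}{\sqrt S} \ , \qquad
\Prob^W(T^x_{x+n}\leq S)\leq e^S\left(1+\ul/\ol\,\right)^{-n} \ .$$

\textbf{Proof.} Apply (2.2) and Lemma 3.1 to the inequalities
$$\tfrac12\Prob^W(T>S)\leq1-\E^We^{-T/S}\leq-\ln\E^We^{-T/S} \ , \quad
\Prob^W(T\leq S)\leq e^S\,\E^We^{-T} \ . \quad \square$$

Define the non-random functions $\gm^\pm(\lb)=\E\,\xi_\lb(\pm1,0)$,
with $\gm^\pm(0)=0$.

\medskip

\textbf{Lemma 3.2.} \textit{On $(0,\infty)$ the functions $\gm^\pm$
are differentiable and satisfy $0<\gm^\pm(\lb)\leq C\sqrt\lb$. With
$\Prob$-probability one, for all $\lb>0$ and $z\in\R$,}
$$\lim_{x\ra+\infty}\frac{\xi_\lb(\pm x,z)}{x}=\gm^\pm(\lb) \ .
\eqno(3.2)$$

\textbf{Proof.} The bounds come from Lemma 3.1. The function
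$\lb\mapsto\xi_\lb(1,0)$ is smooth, non-negative, increasing and
concave. Its derivative therefore lies between $0$ and
$\xi_\lb(1,0)/\lb\leq C/\sqrt\lb$, and we may differentiate under
$\E$.

By (2.2) and Birkhoff's theorem, $\xi_\lb(n,0)/n$ converges almost
surely to a limit with mean $\gm^+(\lb)$. By Lemma 3.1, a bounded
displacement of either endpoint changes $\xi_\lb$ by a bounded amount.
So the limit can be taken along real $x$, does not depend on $z$, and
is invariant under all shifts. By ergodicity it equals $\gm^+(\lb)$.
This gives (3.2) for all rational $\lb$ at once, and then for all
$\lb$ by monotonicity and the continuity of $\gm^+$. $\square$

\medskip

By (3.2), the exponents $\mu^\pm$ of \cite{FH2} are given by
$\mu^\pm(-\lb)=-\gm^\pm(\lb)$. The speeds $c^*_+>0>c^*_-$ are defined
there by the equations
$$|c^*_\pm|\,I^\pm\!\left(\frac1{|c^*_\pm|}\right)=f'(0) \ , \quad
\text{where } \ I^\pm(\tht)=\sup_{\lb\geq0}\,(\gm^\pm(\lb)-\lb\tht) \ .
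\eqno(3.3)$$

\textbf{Lemma 3.3.} \textit{For every $b>0$ the ratio
$\gm^\pm(\lb)/(\lb+b)$ attains its maximum on $(0,\infty)$. The
equations (3.3) have the unique solutions}
$$|c^*_\pm|=\min_{\lb>0}\frac{\lb+a}{\gm^\pm(\lb)} \ . \eqno(3.4)$$

\textbf{Proof.} The ratio is positive and continuous, and it tends to
zero at $0$ and at $\infty$. Let $c^*$ be the minimum in (3.4). For
$c>0$ we have $cI^+(1/c)=\sup_\lb(c\gm^+(\lb)-\lb)$. Also
$c\gm^+(\lb)\leq(c/c^*)(\lb+a)$, with equality at a minimizer. Hence
$cI^+(1/c)\leq ac/c^*$ for $c\leq c^*$, and $cI^+(1/c)\geq ac/c^*$ for
$c\geq c^*$. $\square$

\medskip

From now on we fix a graph for which (3.2) holds, and write $\gm$ for
$\gm^+$. No further use is made of the randomness in the proof of the
theorem.

\medskip

\textbf{Lemma 3.4.} \textit{Let $\tht>1/c^*_+$. There is $b\in(0,a)$
such that, for every integer $i\geq0$ and all sufficiently large
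$\Dt$, the time $T=T^{(i+1)\Dt}_{i\Dt}$ satisfies}
$$\E^W\left[e^{bT}\1_{T\leq\tht\Dt}\right]\geq1 \ .$$

\textbf{Proof.} Choose $b_0$ and $b$ with $a/(\tht c^*_+)<b_0<b<a$.
Let $\tht_0$ be the maximum of $\gm(\lb)/(\lb+b_0)$, and fix a point
$\lb$ where it is attained. Then
$$\gm(\lb)=(\lb+b_0)\tht_0 \ , \quad \gm'(\lb)=\tht_0 \ , \quad
\tht_0\leq\frac{a}{b_0c^*_+}<\tht \ .$$
Pick $\tht_1<\tht_0$ with $(\lb+b)\tht_1>\gm(\lb)$. Since
$\tht_1<\gm'(\lb)<\tht$, there is $h\in(0,\lb)$ such that
$$\gm(\lb+h)-h\tht_1>\gm(\lb) \ , \quad \gm(\lb-h)+h\tht>\gm(\lb) \ .
\eqno(3.5)$$
For every value of $T$ we have
$$e^{-\lb T}\leq e^{h\tht_1\Dt}e^{-(\lb+h)T}
+e^{-(\lb+b)\tht_1\Dt}e^{bT}\1_{T\leq\tht\Dt}
+e^{-h\tht\Dt}e^{-(\lb-h)T} \ .$$
Indeed, the first term on the right suffices if $T\leq\tht_1\Dt$, the
second if $\tht_1\Dt<T\leq\tht\Dt$, and the third if $T>\tht\Dt$.

Take expectations. By (2.2) and (3.2),
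$\E^We^{-\lb'T}=e^{-\gm(\lb')\Dt+o(\Dt)}$ for each $\lb'>0$. By (3.5),
the first and third terms are then exponentially smaller than the left
side. Consequently
$$\E^W\left[e^{bT}\1_{T\leq\tht\Dt}\right]\geq
e^{((\lb+b)\tht_1-\gm(\lb))\Dt+o(\Dt)}\ra\infty \ . \quad \square$$

\section{A truncated Feynman--Kac inequality}

All our lower bounds come from the next lemma.

\medskip

\textbf{Lemma 4.1.} \textit{Let $0<\dt<1$ and $b\geq0$ be such that
$\beta\geq b$ on $[0,\dt]$. Then for every stopping time $T$}
$$u(t,y)\geq\E^W_y\left[\min\left\{\dt,\,e^{bT}u(t-T,Y_T)\right\}
\1_{T\leq t}\right] \ . \eqno(4.1)$$

\textbf{Proof.} By (2.1) and the Markov property,
$$Z_s=u(t-s,Y_s)\exp\left(\int_0^s\beta(u(t-r,Y_r))dr\right) \ , \quad
0\leq s\leq t \ ,$$
is a bounded, continuous, non-negative martingale. Let $\rho$ be the
first time $s\leq t$ with $u(t-s,Y_s)\geq\dt$, and let $\rho=\infty$
if there is none. Suppose that $T\leq t$. If $\rho\leq T$, then
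$Z_\rho\geq\dt$. If $\rho>T$, the integrand is at least $b$ up to time
$T$, so $Z_T\geq e^{bT}u(t-T,Y_T)$. It remains to use
$u(t,y)=\E^W_yZ_{\min(\rho,T,t)}$. $\square$

\medskip

For $0<\eta<1$ put $b_\eta=\min_{[0,\eta]}\beta>0$, and let
$$\tau_\eta(y)=\inf\{t_0\geq0: \ u(t,y)\geq\eta \text{ for all } t\geq
t_0\} \ .$$

\textbf{Lemma 4.2.} \textit{For every $\eta\in(0,1)$ there is
$S=S(\eta)$ with the following property. If $x\in I_0$, $0<m\leq1$,
and $u(t,x)\geq m$ for $t_0\leq t\leq t_0+S$, then}
$$\tau_\eta(x)\leq t_0+S\left(1+\log_2(1/m)\right) \ .$$

\textbf{Proof.} Let $\dt=\sqrt\eta$ and $b=b_\dt$, and choose $s\geq1$
with $\dt e^{bs}\geq2$. Let $T$ be the time needed to go from $x$ to
$x+n$ and back to $x$. By Corollary 3.1 we can choose first $n$ and
then $S>s$, both independent of $x$, so that $\Prob^W_x(s\leq T\leq
S)\geq\dt$. Then (4.1) gives, for $t\geq S$,
$$u(t,x)\geq\min\Big\{\eta,\ 2\min_{t-S\leq r\leq t-1}u(r,x)\Big\} \ .$$
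Advancing by unit time steps, we find that $u(t,x)\geq\min\{\eta,m\}$
for all $t\geq t_0$. Induction on $j$ now gives
$u(t,x)\geq\min\{\eta,2^jm\}$ for all $t\geq t_0+jS$. $\square$

\medskip

\textbf{Corollary 4.1.} \textit{Each $\tau_\eta$ is bounded on bounded
subsets of $I_0$.}

\medskip

\textbf{Proof.} Choose $z\in I_0$, not a root, with $g(z)>0$. With
positive probability the diffusion started at $z$ stays in a small
neighborhood of $z$ up to any given time. By (2.1), $u(t,z)$ is thus
bounded away from zero on bounded time intervals. Lemma 4.2 shows that
$\tau_\dt(z)<\infty$ for $\dt=\sqrt\eta$. Given $n$, Corollary 3.1
provides $S'$ such that $\Prob^W(T^x_z\leq S')\geq\dt$ whenever
$|x-z|\leq n$. For such $x$, (4.1) with $T=T_z$ and $b=0$ gives
$\tau_\eta(x)\leq\tau_\dt(z)+S'$. $\square$

\medskip

\textbf{Lemma 4.3.} \textit{For $k\geq1$ and $y\in I_k$ we have}
$$\tau_\eta(y)\leq\tau_\eta(x_k)+(1+1/b_\eta)\ln(2/\kp_k) \ .$$

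\textbf{Proof.} Write $\sm=T_{x_k}$, $\tau=\tau_\eta(x_k)$, $b=b_\eta$
and $s=\ln(2/\kp_k)$. For $y\in I_k$,
$$\Prob^W_y(\sm\leq s)\geq\E^W_ye^{-\sm}-e^{-s}\geq e^{-s} \ .$$
Hence (4.1) with $\dt=\eta$ and $T=\sm$ gives $u\geq\eta e^{-s}$ on
$I_k$ at all times $t\geq\tau+s$.

Now let $t\geq\tau+s+s/b$, and apply (4.1) with $T=\min(\sm,s/b)$. If
$T=\sm$, then $u(t-T,Y_T)\geq\eta$. Otherwise $Y_T\in I_k$ and
$e^{bT}u(t-T,Y_T)\geq e^s\eta e^{-s}=\eta$. Thus $u(t,y)\geq\eta$.
$\square$

\section{Wave front propagation on the random graph}

Let $c^*_\pm$ be the constants given by (3.3), or equivalently by
(3.4). Below, $k$ ranges over those indices for which $(ct,k)$ is a
point of $\Gm$.

\medskip

\textbf{Theorem 5.1.} \textit{Under Assumptions 1--3 the following
statements hold with $\Prob$-probability one.}

(1) \textit{For every closed set
$F\subset(-\infty,c^*_-)\cup(c^*_+,\infty)$,}
$$\lim_{t\ra\infty}\ \sup_{c\in F}\ \sup_k\ u(t,(ct,k))=0 \ .$$

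(2) \textit{For every compact set $K\subset(c^*_-,c^*_+)$,}
$$\lim_{t\ra\infty}\ \inf_{c\in K}\ u(t,(ct,0))=1 \ .$$
\textit{Moreover, $u(t,\cdot)\ra1$ uniformly on each wing.}

(3) \textit{The relation}
$$\lim_{t\ra\infty}\ \inf_{c\in K}\ \inf_k\ u(t,(ct,k))=1 \eqno(5.1)$$
\textit{holds for all compact sets $K\subset(c^*_-,c^*_+)$ if and only
if}
$$\ln\kp_k=o(|x_k|) \quad \text{as } \ |x_k|\ra\infty \ . \eqno(5.2)$$

The proof uses one upper and one lower estimate.

\medskip

\textbf{Lemma 5.1.} \textit{Let $\lb$ be a minimizer in (3.4) for the
sign $+$. As $p=\pi(y)\ra+\infty$, uniformly in $t\geq0$,}
$$u(t,y)\leq\exp\left(\gm(\lb)(c^*_+t-p)+o(p)\right)\,
\E^W_ye^{-\lb T_p} \ .$$

\textbf{Proof.} Take $R$ so large that $g(x)=0$ for $x\geq R-A_1$, and
let $p>R$. A path from $y$ with $g(X_t)>0$ must visit $p$ and then $R$
before time $t$. By (2.1),
$$u(t,y)\leq e^{at}\,\Prob^W_y(T_R\leq t)\leq
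e^{(a+\lb)t}e^{-\xi_\lb(p,R)}\,\E^W_ye^{-\lb T_p} \ .$$
Now use (3.2) and the equality $a+\lb=c^*_+\gm(\lb)$. $\square$

\medskip

\textbf{Lemma 5.2.} \textit{For every $\eta\in(0,1)$ we have
$\limsup\limits_{x\ra+\infty}\tau_\eta(x)/x\leq1/c^*_+$.}

\medskip

\textbf{Proof.} Fix $\tht>1/c^*_+$ and take $b<a$ from Lemma 3.4.
Choose $\dt\in(0,1)$ with $\beta\geq b$ on $[0,\dt]$. By Corollary
4.1, $t_0=\tau_\dt(0)$ is finite. Fix an integer $N\geq1$ and put
$$\Dt=x/N \ , \quad m=\dt e^{-b\tht\Dt} \ .$$
Let $x$ be so large that Lemma 3.4 applies to $i=0,\dots,N-1$. We
claim that, for $i=0,\dots,N$,
$$u(t,i\Dt)\geq m \quad \text{for all } \ t\geq t_0+i\tht\Dt \ .
\eqno(5.3)$$

This is clear for $i=0$. Assume it for some $i<N$, and let $t\geq
t_0+(i+1)\tht\Dt$ and $T=T^{(i+1)\Dt}_{i\Dt}$. On the event
$\{T\leq\tht\Dt\}$ we have $u(t-T,i\Dt)\geq m$ and $e^{bT}m\leq\dt$.
Therefore (4.1) and Lemma 3.4 give
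$$u(t,(i+1)\Dt)\geq m\,\E^W\left[e^{bT}\1_{T\leq\tht\Dt}\right]\geq m
\ ,$$
which proves the claim.

From (5.3) with $i=N$ and Lemma 4.2 we obtain
$$\tau_\eta(x)\leq t_0+\tht x+S(\eta)\left(1+\log_2\frac1\dt+
\frac{b\tht x}{N\ln2}\right) \ .$$
Divide by $x$ and let $x\ra\infty$, then $N\ra\infty$, and finally
$\tht\downarrow1/c^*_+$. $\square$

\medskip

\textbf{Proof of Theorem 5.1.} By reflection it is enough to consider
$c\geq0$ and wings with $x_k\ra+\infty$. Recall that
$|\pi((x,k))-x|\leq A_1$.

(1) Since $F$ is closed, its positive part lies in $[c_1,\infty)$ for
some $c_1>c^*_+$. For the points in question $p\geq c_1t-A_1$. The
exponent in Lemma 5.1 is then at most
$-\gm(\lb)(1-c^*_+/c_1)p+o(p)$, which tends to $-\infty$ uniformly as
$t\ra\infty$.

(2) Let $0<c_1<c^*_+$ and $\eta\in(0,1)$, and choose $\tht$ with
$1/c^*_+<\tht<1/c_1$. By Lemma 5.2 and Corollary 4.1 there is
$B<\infty$ such that
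$$\tau_\eta((x,k))\leq\tht x+B \quad \text{for all } \ x\geq0
\eqno(5.4)$$
when $k=0$. For $0\leq x\leq c_1t$ the right side is at most $\tht
c_1t+B$, which is less than $t$ for large $t$. So $u(t,(x,0))\geq\eta$
for all these $x$, and $\eta<1$ is arbitrary. The statement about a
single wing follows from Lemma 4.3 and Corollary 4.1.

(3) Assume (5.2). Then Lemmas 4.3 and 5.2 and Corollary 4.1 give (5.4)
for all $k$ at once, with a larger $B$. The argument just given yields
(5.1).

Conversely, assume (5.1), and let $0<c<c^*_+$. At the time
$t=(x_k+r_k)/c$ we have $O_k=(ct,k)$, so $u(t,O_k)\ra1$ as
$x_k\ra+\infty$. Take $\lb$ as in Lemma 5.1. We have
$\E^W_{O_k}e^{-\lb T_{x_k}}\leq\kp_k^{\min(\lb,1)}$, by Jensen's
inequality if $\lb\leq1$ and by monotonicity otherwise. Lemma 5.1 thus
gives
$$\min(\lb,1)\limsup_{x_k\ra+\infty}\frac{\ln(1/\kp_k)}{x_k}\leq
\gm(\lb)\left(\frac{c^*_+}{c}-1\right) \ .$$
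Letting $c\uparrow c^*_+$, we obtain (5.2). $\square$

\medskip

\textbf{Remark.} By stationarity and the Borel--Cantelli lemma, (5.2)
holds almost surely whenever
$\E\sum_{x_k\in[0,1]}\ln(1/\kp_k)<\infty$. Let $l(p)$ be the width of
$I_k$ at distance $p$ from its root. Jensen's inequality gives
$$\ln(1/\kp_k)\leq\E^W_{O_k}T_{x_k}=
2\int_0^{|r_k|}\frac{dp}{l(p)}\int_p^{|r_k|}l(q)dq \ .$$
So (5.2) holds if the exit time from a wing has finite mean. This is
the case, for example, if $l(q)\leq\mathrm{const}\cdot l(p)$ for $q\geq
p$ in all wings.

\medskip

\textbf{Example.} Condition (5.2) can fail under the assumptions of
\cite{FH2}. Let the roots form a stationary renewal process with gaps
uniformly distributed on $[3,4]$. Give all wings length $1$ and the
same shape, except for a smooth neck in the middle third. Let the
width of the neck be at most $\ve_k$ for $0.4\leq p\leq0.6$, where the
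$\ve_k\in(0,1)$ are i.i.d., independent of the roots, and
$\E\ln(1/\ve_k)=\infty$. Such a channel is stationary and
exponentially mixing, and it satisfies all the geometric bounds.

Let $\alpha>0$ be the area of the last third of a wing, and let $v(p)$
be the value of $\E^W_ye^{-T_{x_k}}$ at distance $p$ from the root.
Since $Av=v$ in the wing and $\kp_k\leq v\leq1$, we have
$$-l(p)v'(p)=2\int_p^1v(q)l(q)dq\geq2\alpha\kp_k \quad \text{for } \
p\leq2/3 \ .$$
Dividing by $l(p)$ and integrating over $[0.4,0.6]$, we get
$\kp_k\leq5\ve_k/(2\alpha)$. By the second Borel--Cantelli lemma,
$\limsup\ln(1/\kp_k)/|x_k|=\infty$ almost surely. The front still
moves along the main channel with the speeds $c^*_\pm$, but (5.1)
fails.

\end{document}
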